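\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cla}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Stab}{\operatorname{Stab}}

\title{Divisible subdivisions of graphs in graphs of given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each edge of a graph $G$ a weight in $\Z_q$. A subdivision of a graph $H$ in $G$ is $q$-divisible if each of its subdivision paths has weight zero. Let $d_q(H)$ be the least minimum degree that forces such a subdivision for every $G$ and every choice of weights. A theorem of Thomassen from 1983 implies that $d_q(H)$ is finite. If $H$ has $n$ vertices and $m$ edges, then a complete graph shows that $d_q(H)\ge (q-1)m+n-1$. Das, Dragani\'c and Steiner, and then Hou and Wang, asked whether this degree suffices when $G$ is complete. We prove that for large $q$ it suffices for every $G$: there is an absolute constant $q_0$ such that
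\[
d_q(H)=(q-1)m+n-1
\]
for all $q\ge q_0$ and all graphs $H$. Taking all weights equal to $1$ gives the exact minimum degree in Thomassen's theorem on divisible subdivisions. We also prove a stability theorem, and we show that $d_q(H)=\Theta(qm+n)$ for all $q\ge2$.
\end{abstract}

\section{Introduction}

A \emph{subdivision} of a graph $H$ arises by replacing the edges of $H$ with internally disjoint paths, the \emph{subdivision paths}. The vertices of $H$ become its \emph{branch vertices}. The subdivision is \emph{$q$-divisible} if $q$ divides the length of every subdivision path. Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS} proved that average degree of order $t^2$ forces a subdivision of $K_t$. Thomassen had shown earlier that large degree also allows one to impose divisibility.

\begin{thm}[\cite{Tho}]\label{thomassen}
For every graph $H$ and every $q\ge2$ there is an integer $d$ such that every graph of minimum degree at least $d$ contains a $q$-divisible subdivision of $H$.
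\end{thm}

For a single cycle, sharp bounds of this kind are known. Gao, Huo, Liu and Ma \cite{GHLM} proved Thomassen's conjecture that minimum degree $q+1$ forces cycles of all even lengths modulo $q$. Luo, Ma and Zhao \cite{LMZ} proved for $q\ge6$ Dean's conjecture that minimum degree $q$ forces a cycle of length divisible by $q$. For a general graph $H$ with $m$ edges and no isolated vertices, only the order of magnitude $qm$ was known. For odd $q$ it follows from the linkage theorem of Chen, Chen, Gao and Hu \cite{CCGH}. For all $q$ it follows from the theorem of Kim, Liu, Tang, Wang, Yang and Yang \cite{KLT} on balanced subdivisions, applied to the graph obtained by subdividing each edge of $H$ exactly $q-1$ times. This leaves the following question.

\begin{ques}\label{question}
What is the least $d$ for which Theorem~\ref{thomassen} holds?
\end{ques}

If $H$ has $n$ vertices and $m$ edges, then a $q$-divisible subdivision of $H$ has at least $(q-1)m+n$ vertices. Hence $d\ge(q-1)m+n-1$, as a complete graph shows. The same obstruction appears in the study of sparse host graphs. Alon and Krivelevich \cite{AK} proved that a large complete minor forces a $q$-divisible subdivision of any given subcubic graph. Das, Dragani\'c and Steiner \cite{DDS} showed that a complete minor of order $7qm+8n+14q$ is enough, and they posed the next problem.

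\begin{prob}[\cite{DDS}]\label{DDSproblem}
Let $H$ be subcubic and let $f=(q-1)m+n$. Must every subdivision of $K_f$ contain a $q$-divisible subdivision of $H$?
\end{prob}

A \emph{$\Z_q$-edge-weighted graph} is a graph $G$ with a function $\omega:E(G)\to\Z_q$, and the weight $\omega(P)$ of a path is the sum of the weights of its edges. In such a graph, a subdivision is called \emph{$q$-divisible} if all its subdivision paths have weight zero. Weights model both unweighted graphs (all weights are $1$) and their subdivisions (the weight of an edge is the length of the path replacing it). Hou and Wang \cite{HW} studied the least $f=s_q(H)$ such that every $\Z_q$-edge-weighted $K_f$ contains a $q$-divisible subdivision of $H$. They proved $s_q(H)\le(2q-1)m+2n-1+4q$ and asked whether $s_q(H)=(q-1)m+n$ for all $q$ and $H$. They confirmed this for trees, and for $5$-degenerate graphs when $q=2$.

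Both lines of work are covered by one parameter. Let $d_q(H)$ be the least $d$ such that every $\Z_q$-edge-weighted graph of minimum degree at least $d$ contains a $q$-divisible subdivision of $H$. Then
\[
(q-1)m+n-1\le s_q(H)-1\le d_q(H).
\]
Applying the unweighted bounds to the edges of the most common weight gives $d_q(H)=O(q^2m+n)$. For one zero-weight cycle, Diwan \cite{Diwan} showed that minimum degree $2q-1$ suffices. Our main theorem determines $d_q(H)$ for all graphs $H$ once $q$ exceeds an absolute constant.

\begin{restatable}{thm}{Main}\label{main}
There is an absolute constant $q_0$ such that for every $q\ge q_0$ and every graph $H$ with $n$ vertices and $m\ge1$ edges,
\[
d_q(H)=(q-1)m+n-1.
\]
\end{restatable}

Thus no host graph needs a larger degree than the complete graph does, and no weighting needs a larger degree than the constant weighting does. Since a graph of chromatic number $f$ has a subgraph of minimum degree at least $f-1$, we obtain the following.

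\begin{cor}
Let $q\ge q_0$ and $f=(q-1)m+n$. Each of the following graphs contains a $q$-divisible subdivision of $H$, and in neither case can $f$ be decreased:

(1) every graph of minimum degree at least $f-1$, and every subdivision of such a graph;

(2) every graph of chromatic number at least $f$.
\end{cor}

For $q\ge q_0$ this answers Question~\ref{question}. The special case of complete hosts answers Problem~\ref{DDSproblem} and the question of Hou and Wang in the same range. The main step is a stability theorem: any weighted graph that comes close to the bound contains an almost complete subgraph of almost constant weight.

\begin{restatable}{thm}{Stability}\label{stability}
For every $\alpha>0$ there are $\gamma>0$ and $q_1$ with the following property. Let $q\ge q_1$, and let $H$ have $m\ge1$ edges and no isolated vertices. Let $G$ be a $\Z_q$-edge-weighted graph with $\delta(G)\ge(1-\gamma)qm$ and no $q$-divisible subdivision of $H$. Then there are a generator $z$ of $\Z_q$ and a nonempty set $X\subseteq V(G)$ with $|X|\le qm$, such that each vertex of $X$ is joined to at least $(1-\alpha)qm$ vertices of $X$ by edges of weight $z$.
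\end{restatable}

We do not obtain the exact value for $q<q_0$. The following bound holds for every $q$ and is sharp up to the constant.

\begin{restatable}{thm}{Linear}\label{linear}
There is an absolute constant $C$ such that for every $q\ge1$ and every graph $H$ with $m\ge1$ edges and no isolated vertices, every $\Z_q$-edge-weighted graph of average degree at least $Cqm$ contains a $q$-divisible subdivision of $H$.
\end{restatable}

Two methods that we use come from earlier work. One is to build connectors and to pass to a subgroup when they stop growing \cite{AK,MS,DDS,HW}. The other is to extract many small dense subgraphs and link them through one of their number, as Norin, Postle and Song \cite{NPS} do for clique minors. We also use the density increment theorem of \cite{NPS}.

Section 2 collects notation and tools. Section 3 proves Theorem~\ref{linear}, in a form that also applies to minors. Sections 4 and 5 prove Theorems~\ref{stability} and~\ref{main}, and Section 6 lists open problems.

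\section{Preliminaries}

Graphs are finite and simple. We write $|G|$, $e(G)$, $\delta(G)$ and $\bar d(G)$ for the order, size, minimum degree and average degree of $G$. For $I\subseteq V(G)$, the set $N(I)$ consists of the vertices outside $I$ with a neighbour in $I$. The weight of an edge is also called its \emph{colour}. We omit rounding where it does not matter.

Isolated vertices of $H$ can be ignored in Theorem~\ref{main}, since setting aside $i$ vertices of the host lowers its minimum degree by at most $i$. From now on $H$ has $m\ge1$ edges and no isolated vertices, so $n\le2m$, and we put
\[
D=qm.
\]
A $\Z_q$-edge-weighted graph is \emph{bad} if it contains no $q$-divisible subdivision of $H$. Subgraphs of bad graphs are bad.

\begin{thm}[Mader \cite{Mader}]\label{mader}
Every graph of average degree at least $4k$ has a $k$-connected subgraph.
\end{thm}

\begin{thm}[Thomas and Wollan \cite{TW}]\label{linked}
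Every $10k$-connected graph is $k$-linked: any $k$ disjoint pairs of vertices can be joined by $k$ disjoint paths.
\end{thm}

Consequently, if $J$ is $12k$-connected and $H^*$ has at most $k$ edges and no isolated vertices, then $J$ contains a subdivision of $H^*$ with any prescribed branch vertices. Indeed, choose a separate neighbour for each incidence of a branch vertex with an edge, delete the branch vertices, and link the neighbours.

An \emph{$s$-bounded minor} of $G$ is a graph whose vertices are disjoint connected subsets of $V(G)$ of size at most $s$, where adjacent subsets are joined by an edge of $G$. The next statement is the case $k=4\ell^2$, $\eps=1/(12k)$ of \cite[Theorem 2.5]{NPS}.

\begin{thm}[Norin, Postle and Song \cite{NPS}]\label{increment}
Let $\ell\ge2$ be an integer, let $s=4\ell^2$, and let $G$ be a graph with $\rho=e(G)/|G|\ge12s$. Then $G$ has a subgraph with at most $3s^3\rho$ vertices and at least $\rho^2/(288s^2)$ edges, or an $s$-bounded minor $J$ with $e(J)/|J|\ge\ell\rho/4$.
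\end{thm}

For a nonempty subset $S$ of a finite abelian group, its \emph{stabilizer} is $\Stab(S)=\{a:S+a=S\}$. Note that $\Stab(S)\le\Stab(S+T)$.

\begin{thm}[Kneser \cite{Kneser}]\label{kneser}
For nonempty $S$ and $T$ we have $|S+T|\ge|S|+|T|-|\Stab(S+T)|$.
\end{thm}

\begin{obs}\label{growth}
(1) If $T$ is not contained in a coset of $\Stab(S)$, then $|S+T|\ge|S|+|\Stab(S)|$.

(2) Let $S=S_1+\dots+S_r$ and $B=\Stab(S)$. If $k$ of the sets $S_i$ are not contained in a coset of $B$, then $|S|\ge(k+1)|B|$.
\end{obs}

In (1), the set $S+T$ is a union of cosets of $\Stab(S)$ and contains two different translates of $S$. For (2), apply (1) to the sets $B+S_1+\dots+S_i$, all of which have stabilizer $B$.

\begin{defi}[Connector, diamond]
A \emph{connector} is a connected weighted graph $Q$ with two distinct specified vertices, its \emph{ends}. We write $W(Q)$ for the set of weights of the paths in $Q$ between its ends. A \emph{diamond} is a connector that is a subdivision of $K_4$ minus an edge, whose ends are the two branch vertices of degree two. The subdivision path joining the other two branch vertices is its \emph{diagonal}.
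\end{defi}

If disjoint connectors $Q_1,\dots,Q_r$ are joined in series by disjoint paths, then the weight set of the resulting connector is a translate of $W(Q_1)+\dots+W(Q_r)$. A diamond $Q$ with diagonal $P$ has four paths between its ends. The two that use $P$ have total weight $2\omega(P)$ more than the other two. Hence
\begin{equation}\label{diamond}
2\omega(P)\in (W(Q)-W(Q))+(W(Q)-W(Q)).
\end{equation}
In particular, if $2\omega(P)$ is not in a subgroup $B$, then $W(Q)$ is not contained in a coset of $B$.

\begin{defi}[$k$-minimal set]
A set $I\subseteq V(G)$ is \emph{$k$-minimal} if it is inclusion-minimal among the nonempty sets with $|N(I)|\le2k$.
\end{defi}

Such sets exist because $N(V(G))=\emptyset$, and they satisfy $\delta(G[I])\ge\delta(G)-2k$. The following argument is standard.

\begin{lem}\label{minimal}
If $I$ is $k$-minimal and $|S|\le k$, then $I\setminus S$ lies in one component of $G-S$.
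\end{lem}

\begin{proof}
Otherwise $V(G)\setminus S$ splits into sets $V_1,V_2$ that both meet $I$ and have no edges between them. We may assume $|N(I)\cap V_1|\le k$. Then $N(I\cap V_1)\subseteq S\cup(N(I)\cap V_1)$ has at most $2k$ vertices, contrary to minimality.
\end{proof}

A $\Z_q$-edge-weighted graph is \emph{uniform} if it is bipartite and, in case $q$ is even, all its weights are odd.

\begin{lem}\label{uniform}
For every $\Z_q$-edge-weighted graph $G$ there are $j\ge0$ with $2^j\mid q$ and a subgraph $G'$ with $\bar d(G')\ge\bar d(G)/(4(j+1)^2)$, such that the weights of $G'$ lie in $2^j\Z_q\cong\Z_{q/2^j}$ and $G'$ is uniform as a $\Z_{q/2^j}$-edge-weighted graph.
\end{lem}

\begin{proof}
Classify each edge $e$ by the largest $j$ with $2^j\mid q$ and $\omega(e)\in2^j\Z_q$. Since $\sum_{j\ge0}1/(2(j+1)^2)<1$, some class $j$ has at least $e(G)/(2(j+1)^2)$ edges. At least half of these form a bipartite graph.
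\end{proof}

\section{For general $q$}

We first treat bounded minors. This is what will later rule out host graphs that are locally sparse.

\begin{lem}\label{minor}
There is an absolute constant $C_0$ such that, for all $q,s\ge1$, no bad uniform graph has an $s$-bounded minor of average degree at least $C_0(q+s^2)m$.
\end{lem}

\begin{proof}
Let $G$ be uniform and have such a minor, and put $\kappa=C_0(q+s^2)m/8$. By Theorem~\ref{mader}, the minor has a bipartite $\kappa$-connected subgraph $J$. We call the vertices of $J$ \emph{nodes}. Fix a spanning tree in each node. For each edge of $J$, fix one edge of $G$ between the two nodes and call it a \emph{link}. We maintain a set $U$ of available nodes, initially $V(J)$. At most $36qm+n$ nodes will be removed, so for large $C_0$ the graph $J[U]$ is always $\kappa/2$-connected.

Let $G_U$ consist of the links between nodes of $U$ together with, in each node of $U$, the smallest subtree containing the ends of these links. This graph has minimum degree at least two, and it shrinks when $U$ does. A \emph{thread} is a path in $G_U$ whose ends have degree at least three and whose inner vertices have degree two.

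A thread $P$ contains at most one link, since a node traversed between two consecutive links of $P$ would meet only those two links. So $P$ lies in one node or in two adjacent nodes. As $J$ is triangle-free, the links leaving these nodes lead to distinct nodes. Hence we can extend $P$ inside $G_U$ by four otherwise disjoint paths, two from each end, that stop on entering four distinct further nodes. We call these four nodes the \emph{terminals} of $P$. To \emph{reserve} $P$ means to fix these paths and remove the at most six nodes involved from $U$.

\medskip\noindent\textbf{Step 1: choosing diagonals.}
We maintain a subgroup $B\le\Z_q$, initially $\Z_q$, such that $2\omega(P)\in B$ for every thread $P$ of $G_U$. This property survives when $U$ shrinks, because new threads are concatenations of old ones. For each edge of $H$ in turn we build a list of threads, starting with the empty list.

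For $B'\le B$, let $\nu(B')$ be the number of threads $P$ in the current list with $2\omega(P)\notin B'$. Call $B'$ \emph{weak} if $\nu(B')<[B:B']$. The group $B$ is weak. If $B'$ and $B''$ are weak and neither contains the other, then
\[
\nu(B'\cap B'')\le\nu(B')+\nu(B'')<2\max\{[B:B'],[B:B'']\}\le[B:B'\cap B''].
\]
So there is a least weak subgroup $B_0$. If $B_0=B$, the list is \emph{complete}. Otherwise, if $G_U$ has a thread $P$ with $2\omega(P)\notin B_0$, we reserve $P$ and add it to the list. If there is no such thread, we abandon the list, replace $B$ by $B_0$, and start a new list for the same edge.

As a list grows, $B_0$ can only increase, and at most $[B:B_0]$ threads are added for each value of $B_0$. Thus a list has at most $|B|+|B|/2+\dots\le2|B|$ threads. Abandoned lists belong to a strictly decreasing chain of groups $B$, so together they have at most $4q$ threads. We therefore obtain a complete list for every edge of $H$ after reserving at most $2qm+4q\le6qm$ threads.

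\medskip\noindent\textbf{Step 2: linking.}
Now $G_U$ has at most $s|U|$ vertices and at least $\kappa|U|/4$ edges. So it has a subgraph $G'$ of minimum degree at least $\kappa/(4s)\ge10sm$, and every edge of $G'$ is a thread. Choose the $n$ branch vertices in $G'$, in distinct nodes and on the same side of the bipartition of $G$. For each incidence of a branch vertex $u$ with an edge $e$ of $H$, choose a neighbour of $u$ in $G'$ that lies in a new node, and call that node the terminal of $(u,e)$. Remove the nodes containing branch vertices from $U$.

For an edge $e=uv$ with complete list $P_1,\dots,P_r$, take $2r$ new nodes $x_i,y_i\in U$. We ask for the following connections:
\begin{itemize}
\item from $x_i$ to one terminal at each end of $P_i$, and from $y_i$ to the other two terminals of $P_i$;
\item from the terminal of $(u,e)$ to $x_1$, from $y_i$ to $x_{i+1}$ for $i<r$, and from $y_r$ to the terminal of $(v,e)$.
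\end{itemize}
If $r=0$, we simply connect the terminals of $(u,e)$ and $(v,e)$. There are at most $11qm$ connections in all. By Theorem~\ref{linked}, they can be realised by internally disjoint paths in the subgraph of $J$ induced by $U$ and the terminals. Lift these paths to $G$ through the trees in the nodes. In each $x_i$ and $y_i$, three paths meet at a single vertex. We obtain for each $e=uv$ a connector $Q_e$ with ends $u,v$, consisting of diamonds with diagonals $P_1,\dots,P_r$ in series. These connectors share only branch vertices.

\medskip\noindent\textbf{Step 3: weights.}
Let $U_e$ and $B_e=b\Z_q$, with $b\mid q$, be the values of $U$ and $B$ when the complete list of $e$ was started. Then $Q_e\subseteq G_{U_e}$, and each $u$--$v$ path in $Q_e$ is a concatenation of threads of $G_{U_e}$. So its weight $w$ satisfies $2w\in B_e$. If $b$ is odd, then $w\in B_e$. If $b$ is even, then $q$ is even. In that case $w$ is even because the path has even length, and $4\nmid b$ because $G_{U_e}$ has a thread that is a single edge of odd weight. Again $w\in B_e$.

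Thus $W(Q_e)\subseteq B_e$. By \eqref{diamond} and Observation~\ref{growth}(2), the stabilizer of $W(Q_e)$ is a weak subgroup of $B_e$. The list is complete, so this stabilizer is $B_e$, and $W(Q_e)=B_e$. Hence every $Q_e$ contains a zero-weight path between its ends, and $G$ is not bad.
\end{proof}

\Linear*

\begin{proof}
Take $C=18C_0$, apply Lemma~\ref{uniform}, and put $q'=q/2^j$. Since $4(j+1)^2\le9\cdot2^j$, the uniform subgraph has average degree at least $2C_0q'm\ge C_0(q'+1)m$. Now apply Lemma~\ref{minor} to it, with $s=1$ and modulus $q'$.
\end{proof}

Subgroups of $\Z_q$ are cyclic, so the theorem has the following consequence:
\begin{equation}\label{subgroup}
\text{if all weights of a bad graph $G$ lie in a subgroup $A$, then }\bar d(G)<C|A|m.
\end{equation}

\section{Proof of Theorem~\ref{stability}}

In this section and the next, constants (including those in $O(\cdot)$) never depend on $q$ or $H$, and $q$ is large in terms of all of them. In particular $D$ is large, and any quantity that is $O(m)$ is smaller than any fixed positive multiple of $D$.

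\subsection{Robust graphs}

\begin{defi}[Robust graph]
For $0<\eps<1$, a graph $F$ is \emph{$\eps$-robust} if $|F|\le D/\eps$ and $F$ is $\eps D$-connected. With $\eps$ we associate the constants
\[
L=\lceil10/\eps^2\rceil,\qquad g=\lceil4C/\eps\rceil.
\]
A path or a diamond is \emph{short} if it has at most $L$ vertices.
\end{defi}

\begin{lem}\label{short}
Let $F$ be $\eps$-robust and let $|Z|\le\eps D/2$.

(1) Any two vertices of $F-Z$ are joined by at least $\eps D/4$ internally disjoint short paths in $F-Z$. Every edge of $F-Z$ is the diagonal of a short diamond in $F-Z$.

(2) Suppose $F$ is bad, and let $S\subseteq\Z_q$ be a nonempty set whose stabilizer has index greater than $g$. Then $F-Z$ contains a short diamond $Q$ with $|S+W(Q)|\ge|S|+|\Stab(S)|$.
\end{lem}

\begin{proof}
(1) Any two vertices are joined by $\eps D/2$ internally disjoint paths in $F-Z$. Fewer than $\eps D/4$ of these have more than $4/\eps^2$ inner vertices. An edge together with two further such paths between its ends forms a short diamond.

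(2) The subgroup $\{a:2a\in\Stab(S)\}$ has order less than $2q/g\le\eps q/(2C)$. By \eqref{subgroup}, some edge of $F-Z$ has its weight outside this subgroup. Apply (1), \eqref{diamond} and Observation~\ref{growth}(1).
\end{proof}

We will use part (1) without further mention to join vertices by short paths that avoid everything chosen before.

\begin{lem}\label{find}
(1) For every $\gamma>0$ there is $\eps>0$ such that every bad graph of average degree at least $\gamma D$ has an $\eps$-robust subgraph.

(2) For all $K\ge1$ and $0<\beta\le1/4$ there is $0<\eps\le\beta$ such that every graph $G$ with $|G|\le KD$ and $\delta(G)\ge D/2$ has an $\eps$-robust subgraph of minimum degree at least $\delta(G)-\beta D$.
\end{lem}

\begin{proof}
(1) Take $j$ and $G'$ from Lemma~\ref{uniform}. By \eqref{subgroup} we have $\gamma/(4(j+1)^2)<C2^{-j}$, so $j$ is bounded in terms of $\gamma$. After deleting edges we may assume that $\gamma'D\le e(G')/|G'|\le2\gamma'D$ for a constant $\gamma'>0$. Apply Theorem~\ref{increment} with $\ell\ge4C_0/\gamma'$. The second outcome gives an $s$-bounded minor of average degree at least $2C_0D\ge C_0(q/2^j+s^2)m$, contrary to Lemma~\ref{minor}. So $G'$ has a subgraph with $O(D)$ vertices and average degree $\Omega(D)$, and Theorem~\ref{mader} finishes the proof.

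(2) Let $i=\lceil\log_2(4K)\rceil+1$ and $\eps=\min\{\beta/i,1/K\}$. While the current graph has a separating set of fewer than $\eps D$ vertices, delete it and keep only the smallest component. Each step at least halves the order and lowers the minimum degree by less than $\eps D$. After $i$ steps the order would be less than $D/4$ and the minimum degree at least $D/4$. So the process stops earlier.
\end{proof}

The next lemma describes the weights of paths modulo a subgroup of bounded index.

\begin{lem}\label{switch}
Let $F$ be an $\eps$-robust graph with edge weights in an abelian group $\Lambda$ of order at most $\lambda$. There are a set $Z$ of $O(m)$ vertices, a subgroup $\Lambda_0\le\Lambda$, and a map $p:V(F-Z)\to\Lambda/\Lambda_0$ with $2p=0$, such that:

(1) every $u$--$v$ path in $F-Z$ has weight $p(u)+p(v)$ modulo $\Lambda_0$;

(2) $F-Z$ contains $m$ disjoint connectors, called \emph{switches}, each of which has $O(1)$ vertices and has a coset of $\Lambda_0$ as its weight set.

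The implied constants depend only on $\eps$ and $\lambda$.
\end{lem}

\begin{proof}
Call a connector \emph{small} if it has at most $2L$ vertices. Start with $Z=\emptyset$ and $\Lambda_0=\Lambda$. We maintain the property that every small connector in $F-Z$ has its weight set inside a coset of $\Lambda_0$.

We try to build $m$ disjoint switches. Each starts as a single edge and grows by adding small connectors in series. If the current weight set is not yet a whole coset of $\Lambda_0$, its stabilizer $\Lambda_1$ is a proper subgroup of $\Lambda_0$. If the unused part of $F-Z$ contains a small connector whose weight set is not inside a coset of $\Lambda_1$, we append it by a short path, and the weight set grows. Otherwise we add all used vertices to $Z$, replace $\Lambda_0$ by $\Lambda_1$, and begin again. There are at most $\lambda$ attempts, each using at most $3L\lambda m$ vertices. This gives (2).

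By \eqref{diamond}, every edge $e$ of $F-Z$ has $2\omega(e)\in\Lambda_0$. A cycle with at most $2L$ vertices is a small connector. Its two arcs have the same weight modulo $\Lambda_0$, so its weight lies in $\Lambda_0$. Take a breadth-first search tree of $F-Z$, and let $p(v)$ be the weight modulo $\Lambda_0$ of the tree path from the root to $v$. Every other edge closes a cycle with at most $2L$ vertices. Hence every edge $uv$ has weight $p(u)+p(v)$ modulo $\Lambda_0$, and (1) follows.
\end{proof}

Given $\eps$, put $\lambda=g!$, and call a connector \emph{full} if its weight set contains a coset of $\lambda\Z_q$. A connector is full whenever the stabilizer of its weight set has index at most $g$.

\begin{lem}\label{finish}
Let $F$ be an $\eps$-robust subgraph of a bad graph $G$. There is a set $Z\subseteq V(F)$ of size $O(m)$ such that $G-Z$ does not contain $\lambda m$ disjoint full connectors that have their ends in $F$ and together contain at most $\eps D/4$ vertices of $F$.
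\end{lem}

\begin{proof}
Apply Lemma~\ref{switch} to $F$ with $\Lambda=\Z_q/\lambda\Z_q$, obtaining a set $Z_0$, a subgroup $\Lambda_0$, a map $p$ and switches. Choose $n$ branch vertices in $F-Z_0$ that lie outside the switches and have the same value of $p$. Let $Z$ consist of $Z_0$, the switches and the branch vertices.

Suppose the connectors exist. For such a connector $Q$ with ends $x,y$, fix a coset $w\in\Lambda$ contained in $W(Q)$, and put $a(Q)=w+p(x)+p(y)\in\Lambda/\Lambda_0$. Assign $\lambda$ connectors to each edge $uv$ of $H$. Since $|\Lambda/\Lambda_0|\le\lambda$, some nonempty subfamily of them has $\sum a(Q)=0$. Join $u$, this subfamily, a switch and $v$ in series by short paths in $F-Z_0$, using disjoint paths for different edges.

Route a $u$--$v$ path through each $Q$ with weight in its fixed coset. Modulo $\Lambda_0$, this path has weight $p(u)+p(v)+\sum a(Q)=0$. By rerouting in the switch we make its weight lie in $\lambda\Z_q$. By rerouting in one full connector we then make it zero. So $G$ is not bad, a contradiction.
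\end{proof}

\subsection{Reduction to $O(D)$ vertices}

\begin{lem}\label{small}
For every $0<\gamma\le1/100$ there is $K$ such that every bad graph $G$ with $\delta(G)\ge(1-\gamma)D$ has a subgraph with at most $KD$ vertices and minimum degree at least $(1-5\gamma)D$.
\end{lem}

\begin{proof}
Take $\eps$ from Lemma~\ref{find}(1), with its constants $L,g,\lambda$. Let $c$ be such that $|Z|\le cm$ in Lemma~\ref{finish}. Put $r=\lceil8\lambda L/\eps\rceil$ and $k=(2r\lambda+c)m$. Let $I$ be a $k$-minimal set, so that $\delta(G[I])\ge(1-2\gamma)D$.

\begin{cla}
$G[I]$ does not contain $r+1$ disjoint $\eps$-robust subgraphs.
\end{cla}

\begin{proof}
Suppose $F_0,\dots,F_r$ are such subgraphs, and take $Z\subseteq V(F_0)$ from Lemma~\ref{finish}. For each $i\ge1$, temporarily add $2\lambda m$ new vertices joined to all of $F_i$. A set of fewer than $2r\lambda m$ vertices misses one of the new vertices. By Lemma~\ref{minimal}, such a set together with $Z$ does not separate $F_0$ from any $F_i$. Menger's theorem therefore gives $2r\lambda m$ disjoint paths in $G-Z$, each meeting $F_0$ only in its first vertex, such that $2\lambda m$ of them end in each of $F_1,\dots,F_r$.

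For $i=1,\dots,r$ in turn, and for each path meeting $F_i$, replace the part between its first and last vertices in $F_i$ by a short path in $F_i$, keeping the paths disjoint. Afterwards the paths use only $O(m)$ vertices of each $F_i$.

We now build $\lambda m$ disjoint connectors. Each of them receives two of the paths ending in $F_i$, for every $i\ge1$. It runs from $F_0$ to $F_1$ and back, then along a short path in $F_0-Z$, then to $F_2$ and back, and so on. In $F_i$ we join the ends of its two paths through a series of at most $\lceil q/r\rceil$ short diamonds. As long as the sum of the weight sets of its diamonds has a stabilizer of index greater than $g$, we use Lemma~\ref{short}(2) to choose the next diamond so that this sum grows. The lemma applies, because the number of vertices used in $F_i$ is at most
\[
2L\lambda mq/r+O(m)\le\eps D/2.
\]
The sum cannot grow $q$ times, so every connector becomes full. The connectors contain only $O(m)$ vertices of $F_0$, contrary to Lemma~\ref{finish}.
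\end{proof}

Let $X$ be the set of vertices covered by a maximal family of disjoint $\eps$-robust subgraphs of $G[I]$. Then $|X|\le rD/\eps$. By the choice of $\eps$, the graph $G[I\setminus X]$ is empty or has average degree less than $\gamma D$. If $|I\setminus X|\le2|X|/\gamma+2$, then $G[I]$ is the required subgraph.

Otherwise, at least half of the vertices of $I\setminus X$ have at most $2\gamma D$ neighbours in $I\setminus X$, and hence at least $(1-4\gamma)D$ neighbours in $X$. Let $Y$ consist of $\lfloor|X|/\gamma\rfloor+1$ of them. In the bipartite graph between $X$ and $Y$, repeatedly delete a vertex of $X$ of degree less than $D$ or a vertex of $Y$ of degree less than $(1-5\gamma)D$. Deletions in $X$ remove at most $|X|D$ edges, and each deleted vertex of $Y$ has lost more than $\gamma D$ of those edges. So some vertex of $Y$ survives, and what remains is the required subgraph.
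\end{proof}

\subsection{Reduction to few colours}

\begin{lem}\label{poor}
For every $\eps$ there is $M$ such that, for every constant $b$, each bad $\eps$-robust graph $F$ has a set $Z$ of at most $\eps D/4$ vertices with the following property: every connector $Q$ in $F-Z$ with $|Q|\le b$ satisfies $|W(Q)|<M|Q|$.
\end{lem}

\begin{proof}
Let $M=32L\lambda/\eps$. Call $Q$ \emph{rich} if $|Q|\le b$ and $|W(Q)|\ge M|Q|$. Suppose that a rich connector remains after the deletion of any $\eps D/4$ vertices. Apply Lemma~\ref{finish} with $G=F$. We build $\lambda m$ disjoint full connectors outside the set given by that lemma, each by joining pieces in series with short paths.

Let $S$ be the sum of the weight sets of the pieces of the current connector, initially $\{0\}$. We stop when $\Stab(S)$ has index at most $g$. Until then we proceed as follows.
\begin{itemize}
\item If $|\Stab(S)|<M/2$, append a rich connector $Q$. By Theorem~\ref{kneser}, either $|S|$ grows by at least $M|Q|/2$, or the stabilizer reaches size $M/2$. The latter happens at most once.
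\item If $|\Stab(S)|\ge M/2$, append a diamond from Lemma~\ref{short}(2). Then $|S|$ grows by at least $M/2$.
\end{itemize}
Apart from one step, we spend at most $4L/M$ vertices per unit of growth. So all the connectors together use at most $\lambda m(4Lq/M+b+L)=\eps D/8+O(m)$ vertices. Thus the construction can be completed, contrary to Lemma~\ref{finish}.
\end{proof}

\begin{lem}\label{colours}
For all $0<\eta\le1/100$ and $K\ge1$ there are constants $t,\beta,\eps>0$ with the following property. Every bad graph with at most $KD$ vertices and minimum degree at least $(1-\eta)D$ has an $\eps$-robust subgraph $F$ such that:

(1) $\delta(F)\ge(1-3\eta)D$, and $F$ has at most $t$ colours;

(2) whenever $|Z|\le\eps D/2$, every colour of $F$ appears on at least $\beta D^2$ edges of $F-Z$.
\end{lem}

\begin{proof}
By Lemma~\ref{find}(2), there is an $\eps_1$-robust subgraph $F_1$ with $\delta(F_1)\ge(1-3\eta/2)D$, where $\eps_1\le\eta/2$. Let $L$ and $M$ belong to $\eps_1$. Choose $i$ with $2^i\ge2LiM$, and let $Z_1$ be given by Lemma~\ref{poor} with $b=2Li$.

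We try to join $i$ short diamonds of $F_1-Z_1$ in series, so that after $j$ steps the sum of their weight sets contains a set $S_j$ of size $2^j$. Start with $S_0=\{0\}$. Given $S_j$, put $\Delta=S_j-S_j$. If an edge $e$ on unused vertices has $2\omega(e)\notin\Delta+\Delta$, take a short diamond with diagonal $e$. By \eqref{diamond}, it has weights $w,w'$ with $w-w'\notin\Delta$, and we let $S_{j+1}=S_j+\{w,w'\}$. By the choice of $Z_1$, we cannot complete $i$ steps. So after deleting $Z_1$ and at most $2Li$ further vertices, we have a graph with at most $t=2\cdot16^i$ colours and minimum degree at least $(1-2\eta)D$.

Put $\mu=\eta/t$ and $\delta_j=(1-2\eta-(t-j)\mu)D$. Let $j\le t$ be least such that some subgraph has at most $j$ colours and minimum degree at least $\delta_j$. Clearly $j\ge1$. By Lemma~\ref{find}(2), this subgraph contains an $\eps$-robust graph $F$ with $\delta(F)\ge\delta_j-\mu D/4$, where $\eps\le\mu/4$. This gives (1).

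Let $\beta=\mu^2/32$, and suppose that a colour of $F$ appears on fewer than $\beta D^2$ edges of $F-Z$. At most $\mu D/4$ vertices of $F-Z$ meet $\mu D/4$ or more of these edges. Delete those vertices, and then all remaining edges of this colour. The result has at most $j-1$ colours and minimum degree at least $\delta_j-\mu D=\delta_{j-1}$, contrary to the choice of $j$.
\end{proof}

\subsection{Completion of the proof}

\Stability*

\begin{proof}
We may assume $\alpha\le1$. Put $\eta=(\alpha/20)^2$ and $\gamma=\eta/5$. Lemmas~\ref{small} and~\ref{colours} give an $\eps$-robust subgraph $F$ with properties (1) and (2) of Lemma~\ref{colours}. Let $T$ be its set of colours. By \eqref{subgroup}, every element of $T$ has order $\Omega(q)$.

An \emph{$h$-block of colour $x$} is a copy of $K_{h,h}$ with all edges of colour $x$, regarded as a connector with ends on opposite sides. Its weight set is $\{x+2jx:0\le j<h\}$. For each constant $h$, the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} shows that $F$ contains an $h$-block of each colour in $T$, even after the deletion of any $\eps D/2$ vertices.

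We first show that the colours behave like small integers. For a map $\phi:T\to\Z$, put $\hat x=(\phi(x),x)\in\Z\times\Z_q$, and let $\Gamma$ be the group generated by $\{\hat x:x\in T\}$. We also write $\phi$ for the first coordinate on $\Gamma$.

\begin{cla}\label{lift}
There are a constant $w_0$ and a map $\phi:T\to\Z\setminus\{0\}$, whose values are bounded by a constant and have greatest common divisor $1$, with the following property. Let $y\in\Gamma$, and suppose that $\phi(y)\ge w_0$ or that $\phi$ takes a negative value on $T$. Then $y=\sum_{x\in T}j_x\hat x$ for some integers $0\le j_x\le w_0(1+|\phi(y)|)$.
\end{cla}

\begin{proof}
Take $M$ from Lemma~\ref{poor}, and choose $h$ with $h^2\ge M(4h+L)$. Let $Z$ be given by that lemma with $b=4h+L$. Fix $c\in T$. For $x\in T\setminus\{c\}$, join $h$-blocks of colours $x$ and $c$ in series by a short path in $F-Z$. The resulting connector has fewer than $h^2$ weights, so two of the sums $2jx+2j'c$ with $0\le j,j'<h$ coincide. Hence $a_xx=b_xc$ for integers $a_x,b_x$, not both zero, of absolute value less than $2h$. Both are nonzero because $x$ and $c$ have large order, and we may take $a_x>0$. Put $a_c=b_c=1$.

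Let $\phi(x)$ be $b_x/a_x$ multiplied by the positive rational number that makes all these values integers with greatest common divisor $1$. Then $\phi$ is bounded, $\phi(c)>0$, and $a_x\hat x=b_x\hat c$ for all $x$. These relations let us write any $y\in\Gamma$ as $\sum j_x\hat x$ with $0\le j_x<a_x$ for $x\ne c$. Then $j_c\phi(c)=\phi(y)+O(1)$, so $j_c\ge0$ if $\phi(y)$ exceeds a constant. If some $\phi(x)$ is negative, then $a_x\hat x+|b_x|\hat c=0$, and we add copies of this relation until $j_c\ge0$.
\end{proof}

Give each edge of colour $x$ the lifted weight $\hat x$. Write $\hat\omega(P)$ for the lifted weight of a path $P$, and call its first coordinate the \emph{$\phi$-weight} of $P$. We now make four preparations.

\medskip\noindent\emph{A reservoir.}
Put each vertex of $F$ into a set $R$ independently with probability $\eta$. By Lemma~\ref{short}(1), Chernoff's bound and a union bound over $O(D^2)$ events, we can fix $R$ with two properties. Every vertex has at least $(1-9\eta/2)D$ neighbours outside $R$. Any two vertices are joined by $\Omega(D)$ internally disjoint short paths with all inner vertices in $R$.

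\medskip\noindent\emph{Switches.}
As a subgroup of $\Z\times\Z_q$, the group $\Gamma$ is generated by two elements, so $|\Gamma/2\Gamma|\le4$. Apply Lemma~\ref{switch} to the lifted weights modulo $2\Gamma$. We obtain a set $Z$, switches, a group $\Gamma_0$ with $2\Gamma\le\Gamma_0\le\Gamma$, and a map $p:V(F-Z)\to\Gamma/\Gamma_0$.

Call a value of $p$ \emph{frequent} if it is taken at least $\beta\eps D/16$ times. Each colour $x$ appears on at least $\beta D^2/16$ edges between some two classes of $p$, possibly equal. So $\hat x+\Gamma_0$ is a sum of two frequent values, and these sums generate $\Gamma/\Gamma_0$. This group is trivial, $\Z_2$ or $\Z_2^2$, and in the last case there must be at least three frequent values. It follows that every element of $\Gamma/\Gamma_0$ is a sum of two frequent values.

\medskip\noindent\emph{Branch vertices and targets.}
We place the branch vertices in $F-Z$, outside the switches. For each edge $e=uv$ of $H$ we choose an integer $\tau_e$ with
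\begin{equation}\label{target}
(\tau_e,0)\in\Gamma\quad\text{and}\quad(\tau_e,0)+\Gamma_0=p(u)+p(v).
\end{equation}
If $\phi$ takes a negative value on $T$, we use one frequent class and let all $\tau_e=0$.

Suppose instead that $\phi$ is positive on $T$. Since $\Gamma$ contains an element $(1,z)$, it contains $(q,0)$. So the least positive $\tau_0$ with $(\tau_0,0)\in\Gamma$ divides $q$. If $\tau_0=q$, let $\tau=q$. Otherwise let $\tau$ be a multiple of $\tau_0$ with $q/4<\tau\le q/2$. If $(\tau,0)\in\Gamma_0$, we use one frequent class and let all $\tau_e=\tau$. If not, take two frequent values with sum $(\tau,0)+\Gamma_0$, and distribute the branch vertices over these two classes according to a maximum cut of $H$. Let $\tau_e=\tau$ for the edges of the cut and $\tau_e=2\tau$ for the others. In both cases $\tau^*=\sum_e\tau_e$ is at most $3\tau m/2$.

\medskip\noindent\emph{Blocks.}
Let $h$ be a large constant, to be fixed in the next claim. For each edge of $H$ and each colour, choose an $h$-block in $F-Z$, disjoint from the other blocks, the switches and the branch vertices. Obtain $F'$ from $F$ by deleting $R$, $Z$, the switches, the branch vertices and the blocks. Then
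\[
\delta(F')\ge\delta:=(1-5\eta)D\ge0.95D.
\]

\begin{cla}\label{budget}
The map $\phi$ is positive on $T$, and any family of at most four disjoint paths in $F'$ has total $\phi$-weight less than $\tau^*$.
\end{cla}

\begin{proof}
Let $\phi^*=\max_{x\in T}|\phi(x)|$. Suppose first that $\phi$ is positive and that some such family has total $\phi$-weight at least $\tau^*$. Let $w_1\ge\phi^*$ be a constant chosen below. Move along the paths, giving consecutive edges to one edge $e$ of $H$ until their total $\phi$-weight reaches $\tau_e-w_1-\phi^*$. Then skip one edge and continue with the next edge of $H$. Each $e$ consumes at most $\tau_e$. So every $e$ receives at most four subpaths, its \emph{segments}, with total $\phi$-weight between $\tau_e-w_1-\phi^*$ and $\tau_e-w_1$, and all segments are disjoint. If $\phi$ takes a negative value, we use no segments.

For each $e=uv$, join $u$, a switch, the blocks of $e$, the segments of $e$ and $v$ in series, by disjoint short paths with inner vertices in $R\setminus Z$. This is possible because only $O(m)$ vertices of $R$ have to be avoided. Let $P$ be a $u$--$v$ path in this connector that uses a single edge of each block. By \eqref{target}, we can choose its route through the switch so that
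\[
(\tau_e,0)-\hat\omega(P)=2y\quad\text{for some }y\in\Gamma.
\]
Outside the segments, $P$ has at most $\ell_0$ edges, where the constant $\ell_0$ does not depend on $h$ or $w_1$. Take $w_1=\ell_0\phi^*+2w_0$. Then $|\phi(y)|$ is bounded independently of $h$, and $\phi(y)\ge w_0$ if $\phi$ is positive. By Claim~\ref{lift}, we have $y=\sum j_x\hat x$ with $0\le j_x<h$, provided $h$ was chosen large enough. Lengthen $P$ by $2j_x$ edges inside its block of colour $x$, for every $x$. The new path has lifted weight $(\tau_e,0)$, and hence weight zero. So $G$ is not bad, a contradiction.
\end{proof}

By a theorem of Dirac \cite{Dirac}, a connected graph $J$ has a path of length at least $\min\{2\delta(J),|J|-1\}$. A disconnected graph has two disjoint paths of length at least $\delta(J)$ each. So every nonempty graph $J$ has at most two disjoint paths of total length at least $\min\{2\delta(J),|J|-1\}$. Every edge has $\phi$-weight at least $1$, so Claim~\ref{budget} gives
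\begin{equation}\label{order}
\min\{2\delta,|F'|-1\}<\tau^*.
\end{equation}
The left side is at least $\delta>3D/4$. This excludes $\tau\le q/2$, and therefore $\tau=\tau_0=q$.

Take $(1,z)\in\Gamma$. Since $\tau_0=q$, the element $z$ has order $q$. If $(0,iz)\in\Gamma$, then $(i,0)\in\Gamma$, and so $q\mid i$. Hence $\Gamma$ is generated by $(1,z)$, and every colour $x$ equals $\phi(x)z$.

\medskip\noindent\textbf{Case 1.} $(q,0)\notin\Gamma_0$.

Here $\Gamma_0=2\Gamma$. So $p$ splits $V(F')$ into two classes, of sizes $a_1$ and $a_2$, and every edge inside a class has even $\phi$-weight, which is at least $2$. By \eqref{order}, $a_1+a_2\le3D/2+1$. Apply Dirac's bound inside each class. We obtain at most four disjoint paths of total length at least
\[
\min\{2(\delta-a_2)^+,a_1-1\}+\min\{2(\delta-a_1)^+,a_2-1\},
\]
where $u^+=\max\{u,0\}$. Now
\[
a_1+a_2-2\ge\delta-2,\qquad 2(\delta-a_i)^++a_i-1\ge\delta-1,\qquad 4\delta-2(a_1+a_2)\ge0.8D-2.
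\]
So the total length is at least $3D/4$, and the total $\phi$-weight is at least $3D/2\ge\tau^*$. This contradicts Claim~\ref{budget}.

\medskip\noindent\textbf{Case 2.} $(q,0)\in\Gamma_0$.

Here $\tau^*=D$, and \eqref{order} gives $|F'|\le D$. Call an edge \emph{heavy} if its $\phi$-weight is at least $2$, and put $\ell=\lceil6\eta D\rceil$. Suppose $F'$ has a path of $\ell$ heavy edges. The rest of $F'$ contains a path of length at least $\delta-\ell-1$. The two paths have total $\phi$-weight at least $\delta+\ell-1\ge D$, contrary to Claim~\ref{budget}.

So the heavy edges form no path of length $\ell$, and there are at most $\ell|F'|\le7\eta D^2$ of them. Obtain $X$ from $V(F')$ by deleting the at most $14\sqrt\eta D$ vertices that meet more than $\sqrt\eta D$ heavy edges. All edges that are not heavy have weight $z$. Thus each vertex of $X$ has at least $(1-20\sqrt\eta)D=(1-\alpha)D$ neighbours in $X$ along edges of weight $z$.
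\end{proof}

\section{Proof of Theorem~\ref{main}}

\Main*

\begin{proof}
Put $f=(q-1)m+n$, so that $|f-D|\le m$. The graph $K_{f-1}$ with all weights $1$ gives the lower bound. For the upper bound, suppose that $G$ is bad and $\delta(G)\ge f-1$.

Take $\eps$ from Lemma~\ref{find}(1) for average degree $D/2$, with its constants $L$ and $g$. Put
\[
\beta=\min\left\{\frac1{20},\frac1{2g},\frac{\eps}{24L}\right\},\qquad\alpha=\frac{\beta}{1000}.
\]
Choose sets $I_1\supseteq I_2\supseteq\dots\supseteq I_{2m}$ such that $I_j$ is $j$-minimal. This is possible because $|N(I_{j-1})|\le2j$. The graph $G[I_{2m}]$ has minimum degree $D-O(m)$, so Theorem~\ref{stability} gives a set $X\subseteq I_{2m}$ and a generator $z$. After applying an automorphism of $\Z_q$, we may assume $z=1$.

Call two vertices \emph{$1$-neighbours} if they are joined by an edge of weight $1$. We have $(1-\alpha)D\le|X|\le D$, and each vertex of $X$ is a $1$-neighbour of all but at most $\alpha D$ vertices of $X$. The first claim lets us use $X$ down to its last vertex. Its proof is the swapping argument of Sauer and Spencer \cite{SS}.

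\begin{cla}\label{fill}
Let $U\subseteq X$ with $|U|\ge D/2$. Take at most $m$ pairs of distinct vertices of $X\setminus U$, and integers $\ell_i\ge2$ with $\sum(\ell_i-1)\le|U|$. Then the pairs can be joined by internally disjoint paths of lengths $\ell_i$, with all edges of weight $1$ and all inner vertices in $U$.
\end{cla}

\begin{proof}
Consider abstract paths of the required lengths with the given ends. Their inner vertices, together with enough isolated vertices, form $|U|$ \emph{positions}. Assign the vertices of $U$ bijectively to the positions so that as many path edges as possible become edges of weight $1$. Suppose some edge at a position $x$ does not.

Choose a position $y\ne x$ that is adjacent neither to $x$ nor to an end of a path, subject to two conditions. First, the vertex at $y$ is a $1$-neighbour of the vertices at both neighbours of $x$. Second, the vertex at $x$ is a $1$-neighbour of the vertices at all neighbours of $y$. At most $2m+3+4\alpha D<|U|$ positions are excluded, so $y$ exists. Swapping the vertices at $x$ and $y$ improves the assignment, a contradiction.
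\end{proof}

Let $t=f-|X|$, so that $t\le2\alpha D=\beta D/500$. If $t\le0$, place the branch vertices in $X$ and apply Claim~\ref{fill} with all lengths equal to $q$. So we may assume $t>0$. We have to make up for the $t$ missing vertices by using vertices outside $X$.

A \emph{plan} for an edge $uv$ of $H$ is one of the following:
\begin{itemize}
\item a zero-weight $u$--$v$ path;
\item two disjoint paths, possibly trivial, from $u$ and from $v$ to vertices of $X$, together with an integer $\ell\ge2$, the \emph{gap}, such that $\ell$ and the weights of the two paths sum to zero in $\Z_q$.
\end{itemize}
The \emph{cost} of a plan is the number of non-branch vertices of $X$ on its paths, plus $\ell-1$ if it has a gap. Its \emph{saving} is $q-1$ minus its cost. Different plans will share only branch vertices. The branch vertices and the paths of all plans will contain at most $n+3m+2t\le10\alpha D$ vertices of $X$.

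If we find plans for all edges with total saving at least $t$, then $n$ plus the total cost is at most $f-t=|X|$. Claim~\ref{fill} then fills the gaps, and $G$ is not bad. So it remains to find such plans.

Let $Y$ be the set of vertices outside $X$ with at least $D/5$ neighbours in $X$. If there are more than $t$ such vertices, keep only $t$ of them. Put $s=t-|Y|$. Represent weights by integers $a$ with $-q/2<a\le q/2$, and divide them into four types:
\[
\text{(1) }1\le a\le q/8,\qquad\text{(2) }a=0,\qquad\text{(3) }-q/8\le a\le-1,\qquad\text{(4) }|a|>q/8.
\]
Give each $y\in Y$ a type such that at least $D/20$ edges from $y$ to $X$ have that type. We use only those edges at $y$, unless stated otherwise. Since $D/20$ is much larger than $11\alpha D$, we can always choose such an edge leading to an unused $1$-neighbour of any given vertex of $X$. Let $t_i$ be the number of vertices of type $i$, and put $t'=\max\{t_2,t_3,t_4,s\}$. Then $t\le t_1+4t'$.

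\begin{cla}\label{save}
We can place the branch vertices and choose plans for a set $E_1\subseteq E(H)$ so that:

(a) $|E_1|\ge\min\{m/500,\ 6t'/(\beta q)\}$, and these plans save at least $\beta q|E_1|$ in total;

(b) at most $2t'$ vertices of type 1 are used, and every edge outside $E_1$ has both ends in $X$.
\end{cla}

\begin{proof}
If $t'=0$, take $E_1=\emptyset$. Otherwise we distinguish four cases. Since $q$ is large, the size condition in (a) holds whenever $|E_1|\ge\min\{t',m\}/500$. Branch vertices are placed arbitrarily in $X$ unless stated otherwise.

\medskip\noindent\textbf{Case 1.} $t'=t_2$.

Assign distinct vertices $y_e$ of type 2 to $\min\{t',m\}$ edges $e$ of $H$, and place the branch vertices in $X$ uniformly at random. With probability at least $1/500$, both ends of $e$ are joined to $y_e$ by edges of weight zero. This gives a plan with saving $q-1$. Some placement therefore has at least $\min\{t',m\}/500$ such edges.

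\medskip\noindent\textbf{Case 2.} $t'=t_3$.

Assign distinct vertices of type 3 to $\min\{t',m\}$ edges of $H$. For an edge $uv$ with vertex $y$, choose unused $1$-neighbours $x$ of $u$ and $x'$ of $v$ such that $a=\omega(xy)$ and $a'=\omega(yx')$ have type 3. Put $\ell=-1-a-a'$, so that $1\le\ell\le q/4$. If $\ell=1$, then $uxyx'v$ has weight zero. Otherwise we use the path $uxyx'$ and a gap $\ell$ from $x'$ to $v$. The saving is at least $q/2$.

\medskip\noindent\textbf{Case 3.} $t'=t_4$.

Let $(V_1,V_2)$ be a maximum cut of $H$. Every vertex has at least half of its edges in the cut, and so at least one. Choose $V_0\subseteq V_1$ of size $\min\{t',|V_1|\}$, and place these branch vertices on vertices of type 4. Let $E_1$ be the set of edges meeting $V_0$. At least $\min\{t',m/2\}$ edges join $V_0$ to $V_2$, and no more than half of the edges of $E_1$ have both ends in $V_0$.

For each edge of $E_1$, extend each of its ends in $V_0$ by one edge of type 4 into $X$, and take the gap $\ell$ with $2\le\ell\le q+1$. If exactly one end is in $V_0$, then $q/8<\ell<7q/8$, and the saving is at least $q/8-1$. If both ends are in $V_0$, the saving is at least $-3$. So the average saving is at least $q/20\ge\beta q$.

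\medskip\noindent\textbf{Case 4.} $t'=s$.

Since $s>0$, the set $Y$ contains every vertex outside $X$ that has at least $D/5$ neighbours in $X$. Put $\nu=\lceil6s/(\beta q)\rceil$, so that $\nu\le\min\{s,m\}$. Let $I=I_{2\nu}$. Then $X\subseteq I$ and $|N(I)|\le4s$.

We show that $I\not\subseteq X\cup Y$. As $|X\cup Y|=f-s$ and $\delta(G)\ge f-1$, each vertex of $X$ has at least $s$ neighbours outside $X\cup Y$. If $I\subseteq X\cup Y$, all these neighbours lie in $N(I)$. One of them then has at least $|X|/4\ge D/5$ neighbours in $X$, although it is not in $Y$. This is a contradiction.

Each vertex of $I\setminus(X\cup Y)$ has at least $f-1-D/5-t-4s\ge D/2$ neighbours in this set. So the set contains an $\eps$-robust subgraph $F$. By Lemma~\ref{minimal} and Menger's theorem, there are $2\nu$ disjoint paths from $X$ to $F$. Shorten them so that each meets $X\cup Y$ only in its first vertex and $F$ only in its last. Extend each path that starts in $Y$ by one edge to a new vertex of $X$. The paths contain at most $2\nu\le2s$ vertices of $Y$.

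Pair up the paths. Inside $F$, join each pair through a series of at most $2\beta q$ short diamonds, so that the resulting connector has at least $2\beta q$ weights. Lemma~\ref{short}(2) allows this, because a set with fewer than $2\beta q\le q/g$ elements has a stabilizer of index greater than $g$, and because the number of vertices used in $F$ is at most
\[
6L\beta q\nu\le6L(6s+\beta q)\le12L\beta D\le\eps D/2.
\]
We now have $\nu$ disjoint connectors, each meeting $X$ exactly in its ends. Place the branch vertices on other vertices of $X$, and assign the connectors to $\nu$ edges of $H$.

For such an edge $uv$, go from $u$ through a common $1$-neighbour to one end of its connector, pass through the connector, and leave a gap from its other end to $v$. Different weights of the connector require different gaps $\ell$ with $2\le\ell\le q+1$. So we can achieve $\ell\le q+2-2\beta q$. The cost is $\ell+2$, and the saving is at least $2\beta q-5\ge\beta q$.
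\end{proof}

The plans of Claim~\ref{save} save at least $\min\{\beta D/500,6t'\}\ge\min\{t,6t'\}$. We treat the remaining edges $uv$ one at a time, growing a path from $u$. If its current end is $x\in X$ and $y$ is an unused vertex of type 1, we can extend it by a path $xx'yx''$. Here $x',x''\in X$ are new, $\omega(xx')=1$, and the weights $a=\omega(x'y)$ and $a'=\omega(yx'')$ have type 1.

After $i$ extensions, the path has $2i$ new vertices in $X$ and weight $2i+\sigma$, where $\sigma=\sum(a+a'-1)\ge i$. We stop as soon as $\sigma\ge\beta q$ or no unused vertex of type 1 is left. At that point
\[
2i+\sigma\le3\beta q+q/4+2\le q-2.
\]
So we may take the gap $\ell=q-2i-\sigma$ from the end of the path to $v$, and the saving is exactly $\sigma$.

If some vertex of type 1 is unused at the end, then every edge outside $E_1$ saves at least $\beta q$, and the total saving is at least $\beta D\ge t$. Otherwise the total saving is at least
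\[
\min\{t,6t'\}+\max\{0,t_1-2t'\}\ge\min\{t,t_1+4t'\}=t.
\]
In both cases $G$ contains a $q$-divisible subdivision of $H$. This contradiction proves the theorem.
\end{proof}

\section{Concluding remarks}

We have determined $d_q(H)$ for all $H$ when $q\ge q_0$. Together with Theorem~\ref{linear}, this gives $d_q(H)=qm+O(m)$ for all $q$ and all graphs $H$ without isolated vertices, with an absolute implied constant. We have not tried to optimise $q_0$. Our proof spends a large constant number of vertices on linking each subdivision path, so it does not reach small moduli. The formula fails for $q=1$, since a subdivision of $K_t$ requires degree of order $t^2$.

\begin{prob}
Is $d_q(H)=(q-1)m+n-1$ for every $q\ge2$ and every graph $H$?
\end{prob}

A positive answer would settle the remaining cases of Problem~\ref{DDSproblem} and of the question of Hou and Wang.

Minimum degree cannot be replaced by average degree in Theorem~\ref{main}. Let $q$ be odd, let $H=K_n$ with $n$ large, and let the host be $K_{a,b}$ with $b$ much larger than $a$ and all weights $1$. A subdivision path uses at least $(q-1)/2$ vertices of the small side if its ends lie on opposite sides, and at least $q-1$ otherwise. Hence a $q$-divisible subdivision needs $a\ge(3/4-o(1))(q-1)m$, while the average degree of the host is close to $2a$. In the other direction, Theorem~\ref{main} shows that average degree $2(q-1)m+2n$ suffices for $q\ge q_0$.

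\begin{prob}
For large $q$, determine asymptotically the average degree that forces a $q$-divisible subdivision of $H$.
\end{prob}

\end{document}
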